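\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmintro}{Theorem \ref{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exA}{Example}
\numberwithin{equation}{section}

\newcommand{\itop}{\mathsf{isvt\text{-}Top}}
\newcommand{\itopt}{\itop^{\triangleright}}
\newcommand{\topp}{\mathsf{Top}}
\newcommand{\imap}{\mathsf{Map_{isvt}}}
\newcommand{\map}{\mathsf{Map}}
\newcommand{\fun}{\mathsf{Fun}}
\newcommand{\LG}{\mathcal{L}_G}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\M}{\mathsf{M}}

\title{A short proof of the isovariant Elmendorf's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
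Yeakel proved that, for a finite group $G$, the model category of $G$-spaces and isovariant maps is Quillen equivalent to the category of diagrams on the link orbit category. We give a short proof by open covers. Sorting the maps out of a linking simplex by their value at one vertex reduces each cell attachment to the Mayer--Vietoris property of weak equivalences. The proof uses no homotopy colimits and applies to every discrete group.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a discrete group. An equivariant map $f:X\to Y$ of $G$-spaces is called \emph{isovariant} when each point $x$ has the same isotropy group as $f(x)$. Isovariant homotopy theory studies a $G$-space through its \emph{links}. These are singular simplices along which the isotropy group runs through a prescribed chain of subgroups $\bH=(H_0<\dots<H_n)$. Equivalently, they are isovariant maps out of the \emph{linking simplex} $\Delta^\bH_G$.

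\begin{exA}\label{explane}
Let $C_2$ act on the plane by reflection in a line. A link for the chain $e<C_2$ is a path which starts on the line and never returns to it. Cover the plane by two overlapping invariant open half-planes. A long link need not lie in either of them. Its starting point does, however, and so does a short initial segment.
\end{exA}

The chains are the objects of the \emph{link orbit category} $\LG$, and the spaces of links in a $G$-space form a diagram on $\LG^{op}$. Write $\itopt$ for the category of $G$-spaces and isovariant maps, with a terminal object formally adjoined. We prove the following theorem, which for finite $G$ is the main result of Yeakel's paper \cite{yeakel}.

\begin{thmintro}
For any discrete group $G$, the adjunction
\[
\Delta^\bullet_G\otimes_{\LG}-:\ \fun(\LG^{op},\topp)\ \rightleftarrows\ \itopt\ :\imap(\Delta^\bullet_G,-)
\]
is a Quillen equivalence.
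\end{thmintro}

The idea is visible in Example \ref{explane}. We assign a link to an open set $U$ as soon as its most singular vertex lies in $U$. An invariant open cover of $X$ then gives an open cover of the whole space of links in $X$. By the tube lemma, the links assigned to $U$ have the weak homotopy type of the links contained in $U$. So one can attach a cell by the usual Mayer--Vietoris argument, with the open cell and the complement of its center as the two open sets.

\subsection*{Isovariant and stratified precursors}

Elmendorf \cite{elmendorf} described equivariant homotopy theory by diagrams on the orbit category, and Piacenza \cite{piacenza} cast this as a Quillen equivalence. The standard proof checks the unit of the adjunction one cell at a time, using that fixed points commute with attaching cells; see \cite{stephan}. Spaces of links do not commute with attaching cells, and this is the difficulty in the isovariant case.

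Yeakel overcomes it by proving that links commute up to weak equivalence with double mapping cylinders and mapping telescopes \cite[Lemma 3.2]{yeakel}. She truncates a family of links using a semicontinuous exit time, collapses the ends of the cylinder, flattens the truncated links by a rule with three cases, and compares the results by compatible homotopies. To apply this lemma one must also compare cell complexes with the corresponding homotopy colimits. The later isovariant papers known to us \cite{KY1,KY2,KK} quote her theorem without reproving it.

We keep three of Yeakel's ideas: the induction over cells, the shrinking of a link toward a vertex, and the use of convexity for a single linking simplex. What is new here is the open cover of the space of links. With it, a link never has to be flattened or moved off its own image. The lemma on homotopy colimits, and the comparison needed to apply it, are replaced by the few lines of Lemma \ref{local}.

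There is a parallel theory for spaces stratified over a poset. Douteau \cite{douteau} obtains the analogous Quillen equivalence by way of spaces over the realization of the poset; see also \cite{DW}. Waas \cite{waas} uses subdivisions and systems of neighborhoods to show that links take pushouts to homotopy pushouts, for a wider class of cell attachments than we need. The principle that links can be computed near their most singular stratum appears in these works and goes back to Quinn \cite{quinn}. Detecting weak equivalences on open covers goes back to McCord \cite{mccord}, and Lurie proves a Seifert--van Kampen theorem for exit paths in \cite[A.7]{lurie}. We use no results from the isovariant or stratified literature, only the textbook facts which are stated below.

Section \ref{links} gives the definitions. Section \ref{modelstr} constructs Yeakel's model structure, so that the paper is self-contained. A reader who knows that structure will find the whole proof of the theorem in Section \ref{elmsection}.

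\section{Linking simplices and links}\label{links}

As in \cite{yeakel}, $\topp$ is the cartesian closed category of compactly generated spaces, with no separation axiom. Subspaces, products and mapping spaces are formed in $\topp$. The group $G$ acts trivially on parameter spaces such as disks.

\begin{defn}
A \emph{chain} is a strictly increasing sequence $\bH=(H_0<\dots<H_n)$ of subgroups of $G$. The chains are the objects of the \emph{link orbit category} $\LG$. A morphism from $\bH$ to $\bK=(K_0<\dots<K_m)$ is represented by an increasing injection $\iota:\{0,\dots,n\}\to\{0,\dots,m\}$ and an element $\gamma\in G$ such that $H_i=\gamma K_{\iota(i)}\gamma^{-1}$ for all $i$. Two pairs represent the same morphism when they give the same cosets $\gamma K_{\iota(i)}$. The composite of $(\iota',\gamma')$ followed by $(\iota,\gamma)$ is $(\iota\iota',\gamma'\gamma)$.
\end{defn}

By a \emph{$\bK$-coset} we mean a left coset $gK_j$ of some term of $\bK$. Its stabilizer under left multiplication is $gK_jg^{-1}$, which acts transitively on it. Hence \emph{nested cosets with the same stabilizer are equal}. Since nested cosets have a common representative, putting $c_i=\gamma K_{\iota(i)}$ gives a bijection
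\begin{equation}\label{morphisms}
\LG(\bH,\bK)\cong\{\,c_0\subset\dots\subset c_n \ :\ c_i\text{ is a $\bK$-coset with stabilizer }H_i\,\}.
\end{equation}

Let $\Delta^n$ have vertices $v_0,\dots,v_n$ and barycentric coordinates $t=(t_0,\dots,t_n)$, and put $k(t)=\min\{i:t_i>0\}$. (The coordinates are listed in the opposite order in \cite{yeakel}.)

\begin{defn}
The \emph{linking simplex} $\Delta^\bH=\Delta^\bH_G$ is the $G$-space obtained from $G\times\Delta^n$ by identifying $(g,t)$ with $(gh,t)$ for all $h\in H_{k(t)}$.
\end{defn}

We write the class of $(g,t)$ as $\sum t_i[gH_i]$. This exhibits $\Delta^\bH$ as the simplicial complex whose vertices are the $\bH$-cosets and whose simplices are the nested families of them. A morphism $\varphi=(c_0\subset\dots\subset c_n)$ from $\bH$ to $\bK$ induces the map
\[
\Delta^\varphi:\Delta^\bH\to\Delta^\bK,\qquad \textstyle\sum t_i[gH_i]\mapsto\sum t_i[gc_i].
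\]
It is equivariant and injective, hence isovariant. This defines the functor $\Delta^\bullet_G$.

\begin{defn}
An \emph{$\bH$-link} in a $G$-space $X$ is a map $\sigma:\Delta^n\to X$ such that $\sigma(t)$ has isotropy group $H_{k(t)}$ for every $t$. The $\bH$-links form a subspace $\M_\bH X$ of $\map(\Delta^n,X)$. The \emph{apex map} is
\[
p:\M_\bH X\to X,\qquad p(\sigma)=\sigma(v_n).
\]
\end{defn}

For every space $A$, the product $\Delta^\bH\times A$ is a quotient of $G\times\Delta^n\times A$. So isovariant maps $\Delta^\bH\times A\to X$ correspond to maps $A\to\M_\bH X$, and restriction to $\{e\}\times\Delta^n$ identifies $\imap(\Delta^\bH,X)$ with $\M_\bH X$. An isovariant homotopy $h_s$ induces the homotopy $\sigma\mapsto h_s\circ\sigma$ on links. Thus $\M_\bH$ takes isovariant homotopy equivalences to homotopy equivalences.

\section{The model structure on $\itopt$}\label{modelstr}

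The category $\itopt$ consists of the $G$-spaces and isovariant maps, together with a terminal object $T$ which has no map to any $G$-space. We set $\M_\bH T=\ast$, so that $\Delta^\bH\times-$ is left adjoint to $\M_\bH:\itopt\to\topp$.

\begin{lemma}\label{bicomplete}
The category $\itopt$ has all small limits and colimits. If a diagram of $G$-spaces maps isovariantly to its ordinary colimit, then that is also its colimit in $\itopt$.
\end{lemma}

\begin{proof}
To form a limit, first discard the terms equal to $T$; this does not change the cones. If nothing remains, the limit is $T$. Otherwise it is the subspace of the ordinary limit consisting of the tuples whose coordinates all have the same isotropy group.

A diagram containing $T$ has colimit $T$. Let $(X_j)$ be a diagram of $G$-spaces with ordinary colimit $C$. An isovariant cocone to a $G$-space $Y$ factors through equivariant maps $X_j\to C\to Y$. Equivariant maps can only enlarge isotropy groups, and the $X_j$ cover $C$, so all of these maps are isovariant. Hence the colimit is $C$ if every $X_j\to C$ is isovariant, and is $T$ otherwise.
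\end{proof}

\begin{rem}
The last case does occur, a point passed over in \cite{yeakel}. The coequalizer of the two self-maps of the free $C_2$-orbit is $T$.
\end{rem}

Write $\M X$ for the diagram $\bH\mapsto\M_\bH X$. By Lemma \ref{bicomplete}, the functor $\M=\imap(\Delta^\bullet_G,-)$ has a left adjoint, the coend $|F|=\Delta^\bullet_G\otimes_{\LG}F$. Let $\eta_F:F\to\M|F|$ be the unit, and let $y_\bK=\LG(-,\bK)$. For a space $A$, the Yoneda lemma gives
\begin{equation}\label{yoneda}
|y_\bK\times A|=\Delta^\bK\times A,\qquad \eta(\varphi,a)=(\Delta^\varphi,\mathrm{const}_a).
\end{equation}

Let $I=\{S^{d-1}\to D^d\}$ and $J=\{D^d\times\{0\}\to D^d\times[0,1]\}$, for $d\geq0$, be the usual generating sets for $\topp$ \cite[2.4]{hovey}. The category $\fun(\LG^{op},\topp)$ carries the projective model structure \cite[11.6.1]{hirsch}. Its weak equivalences and fibrations are levelwise, and it is generated by the maps $y_\bK\times i$ with $i$ in $I$, respectively $J$.

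\begin{thm}\label{model}
There is a model structure on $\itopt$ in which $f$ is a weak equivalence or a fibration exactly when $\M f$ is. It is cofibrantly generated by the maps $\Delta^\bK\times i$ with $i$ in $I$, respectively $J$, and $(|-|,\M)$ is a Quillen adjunction.
\end{thm}

This is the model structure of \cite[Proposition 2.9]{yeakel}. We first record how cells are attached. Let $A\subset B$ be spaces and let $\Delta^\bK\times A\to X$ be an isovariant map to a $G$-space. Both $X$ and $\Delta^\bK\times(B\setminus A)$ inject into the ordinary pushout $X\cup_{\Delta^\bK\times A}(\Delta^\bK\times B)$. By Lemma \ref{bicomplete}, it is therefore the pushout in $\itopt$. Colimits of sequences of injections are likewise the ordinary ones.

\begin{lemma}\label{compact}
Let $X_\lambda$ be the colimit of a transfinite sequence of $G$-spaces $(X_\beta)_{\beta<\lambda}$, where $\lambda$ is a limit ordinal and each step is a pushout of some $\Delta^\bK\times i$ with $i\in I\cup J$. Then every map from a compact Hausdorff space $C$ to $\M_\bH X_\lambda$ factors through some $\M_\bH X_\beta$. In particular, $\pi_0$ and the homotopy groups of $\M_\bH X_\lambda$ are the colimits of those of the $\M_\bH X_\beta$.
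\end{lemma}

\begin{proof}
Each step is a closed inclusion whose complement consists of closed points. Any map from a compact space to the colimit of such a sequence factors through one of its stages \cite[2.4.2]{hovey}. Apply this to the adjoint map $C\times\Delta^n\to X_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
We use Kan's transfer theorem \cite[11.3.2]{hirsch}. It says that a cofibrantly generated model structure transfers along a left adjoint to a bicomplete category, and makes the adjunction Quillen, under two conditions. The images of the two generating sets must permit the small object argument, and the right adjoint must take relative cell complexes on the images of the generating acyclic cofibrations to weak equivalences.

A relative cell complex starting at $T$ is the identity, so we need only consider $G$-spaces. The first condition follows from Lemma \ref{compact} by adjunction. For the second, a pushout of $\Delta^\bK\times i$ with $i\in J$ is the inclusion of an isovariant deformation retract, so $\M_\bH$ takes it to a homotopy equivalence. Lemma \ref{compact} takes care of limit ordinals.
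\end{proof}

\section{The Quillen equivalence}\label{elmsection}

\begin{thm}\label{mainthm}
For any discrete group $G$, the adjunction
\[
\Delta^\bullet_G\otimes_{\LG}-:\ \fun(\LG^{op},\topp)\ \rightleftarrows\ \itopt\ :\imap(\Delta^\bullet_G,-)
\]
is a Quillen equivalence.
\end{thm}

We will use the following classical fact about ordinary spaces.

\begin{thm*}[Mayer--Vietoris; {\cite[Chapter 10, \S7]{may}, \cite[4K.2]{hatcher}}]
Let $Y=Y_1\cup Y_2$ and $Z=Z_1\cup Z_2$ be open covers, and let $f:Y\to Z$ satisfy $f(Y_j)\subset Z_j$. If the restrictions $Y_1\to Z_1$, $Y_2\to Z_2$ and $Y_1\cap Y_2\to Z_1\cap Z_2$ are weak equivalences, then so is $f$.
\end{thm*}

The first lemma makes this theorem applicable to spaces of links.

\begin{lemma}\label{local}
If $U$ is an invariant open subset of a $G$-space $X$, then the inclusion of $\M_\bH U$ in the open subset $p^{-1}(U)$ of $\M_\bH X$ is a weak equivalence.
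\end{lemma}

\begin{proof}
For $0<s\leq1$ let $\rho_s(t)=st+(1-s)v_n$. This map fixes $v_n$ and satisfies $k\circ\rho_s=k$, so precomposition with it preserves both $p^{-1}(U)$ and $\M_\bH U$. Let
\[
f:(D^q,S^{q-1})\to(p^{-1}(U),\M_\bH U),\qquad q\geq0,
\]
be a map of pairs. Its adjoint $D^q\times\Delta^n\to X$ sends $D^q\times\{v_n\}$ into $U$. By the tube lemma, it sends $D^q\times\rho_\epsilon(\Delta^n)$ into $U$ for some $\epsilon>0$. Precomposing with $\rho_s$, for $s$ running from $1$ to $\epsilon$, deforms $f$ through maps of pairs to a map into $\M_\bH U$.
\end{proof}

The second lemma treats a single cell.

\begin{lemma}\label{convex}
For every chain $\bK$ and every space $A$, the unit of $y_\bK\times A$ is a levelwise homotopy equivalence.
\end{lemma}

\begin{proof}
We have $\M_\bH(\Delta^\bK\times A)=\M_\bH\Delta^\bK\times\map(\Delta^n,A)$, and the constant maps are a deformation retract of $\map(\Delta^n,A)$. By \eqref{yoneda}, it suffices to split $\M_\bH\Delta^\bK$ into disjoint contractible open sets, each containing exactly one of the maps $\Delta^\varphi$.

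For $x\in\Delta^\bK$, let $c(x)$ be the smallest coset with positive coefficient in $x$. Its stabilizer is the isotropy group $G_x$. For $x'$ near $x$, the coset $c(x)$ still has positive coefficient in $x'$, so $c(x')\subset c(x)$, with equality if $G_{x'}=G_x$. Thus $c$ is locally constant on each stratum $\{x:G_x=H\}$.

Given $\sigma\in\M_\bH\Delta^\bK$, put $c_i=c(\sigma(v_i))$. The convex set $k^{-1}(i)\subset\Delta^n$ contains $v_i$ and is sent into one stratum, so
\begin{equation}\label{carrier}
c(\sigma(t))=c_{k(t)}\qquad\text{for all }t\in\Delta^n.
\end{equation}
Since $v_{i+1}$ lies in the closure of $k^{-1}(i)$, we have $c_i\subset c_{i+1}$. By \eqref{morphisms}, the cosets $c_i$ form a morphism $\varphi:\bH\to\bK$. It is a locally constant function of $\sigma$, because each $\sigma(v_i)$ varies within one stratum.

The links which give a fixed $\varphi=(c_0\subset\dots\subset c_n)$ are exactly the continuous maps satisfying \eqref{carrier}. They all land in the simplex spanned by the $\bK$-cosets containing $c_0$, and the fibers of $c$ in this simplex are convex. So these links form a convex set, and it contains the link $t\mapsto\sum t_i[c_i]$, which is $\Delta^\varphi$.
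\end{proof}

\begin{prop}\label{unit}
If $F$ is a cofibrant diagram, then $\eta_F$ is a weak equivalence.
\end{prop}

\begin{proof}
A cofibrant diagram is a retract of a cell complex, so we may assume that $F$ is built from $\emptyset$ by a transfinite sequence of attachments of single cells $y_\bK\times D^d$. We induct along this sequence. The realization $|-|$ preserves colimits, so it turns the sequence into one of $G$-spaces, with cells $\Delta^\bK\times D^d$. The empty diagram is trivial. At a limit ordinal, the homotopy groups of the source and target of $\eta$ are the colimits of those at earlier stages: the source is levelwise an ordinary cell complex, and Lemma \ref{compact} applies to the target.

Suppose then that $\eta_F$ is a weak equivalence and that $F'$ is obtained from $F$ by attaching $y_\bK\times D^d$. With $B=D^d\setminus S^{d-1}$, set
\[
F_1=F\cup_{y_\bK\times S^{d-1}}\bigl(y_\bK\times(D^d\setminus0)\bigr),\qquad
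F_2=y_\bK\times B,\qquad
F_{12}=y_\bK\times(B\setminus0).
\]
At each level, $F_1$ and $F_2$ form an open cover of $F'$ with intersection $F_{12}$. Their realizations are given by the same formulas with $|F|$ and $\Delta^\bK$ in place of $F$ and $y_\bK$. So $|F_1|$ and $|F_2|$ form an invariant open cover of $|F'|$ with intersection $|F_{12}|$.

The units of $F_2$ and $F_{12}$ are weak equivalences by Lemma \ref{convex}. Radial deformation of $D^d\setminus0$ onto $S^{d-1}$ makes $F$ a deformation retract of $F_1$, and $|F|$ an isovariant deformation retract of $|F_1|$. Hence the unit of $F_1$ is a weak equivalence too.

Now fix $\bH$. The open sets $p^{-1}|F_1|$ and $p^{-1}|F_2|$ cover $\M_\bH|F'|$, and their intersection is $p^{-1}|F_{12}|$. By naturality, the restriction of $\eta_{F'}$ to $F_j(\bH)$, for $j=1,2,12$, is the composite
\[
F_j(\bH)\xrightarrow{\ \eta\ }\M_\bH|F_j|\hookrightarrow p^{-1}|F_j|.
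\]
We have just seen that the first map is a weak equivalence, and the second is one by Lemma \ref{local}. By the Mayer--Vietoris theorem, $F'(\bH)\to\M_\bH|F'|$ is a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The adjunction is Quillen by Theorem \ref{model}. Let $F$ be cofibrant and let $f:|F|\to Y$ be any map in $\itopt$. Its adjoint is $\M f\circ\eta_F$. By Proposition \ref{unit}, the adjoint is a weak equivalence exactly when $\M f$ is one, that is, exactly when $f$ is one.
\end{proof}

\begin{thebibliography}{KK25}

\bibitem[Dou21]{douteau}
S.~Douteau, \emph{Homotopy theory of stratified spaces}, Algebr. Geom. Topol. \textbf{21} (2021), 507--541.

\bibitem[DW21]{DW}
S.~Douteau and L.~Waas, \emph{From homotopy links to stratified homotopy theories}, arXiv:2112.02394.

\bibitem[Elm83]{elmendorf}
A.~D. Elmendorf, \emph{Systems of fixed point sets}, Trans. Amer. Math. Soc. \textbf{277} (1983), 275--284.

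\bibitem[Hat02]{hatcher}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[Hir03]{hirsch}
P.~S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr., vol.~99, Amer. Math. Soc., 2003.

\bibitem[Hov99]{hovey}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr., vol.~63, Amer. Math. Soc., 1999.

\bibitem[KK25]{KK}
D.~Kirstein and C.~Kremer, \emph{Semifree isovariant Poincar\'e spaces and the gap condition}, arXiv:2510.23318.

\bibitem[KY21]{KY1}
I.~Klang and S.~Yeakel, \emph{Isovariant homotopy theory and fixed point invariants}, arXiv:2110.07853.

\bibitem[KY25]{KY2}
I.~Klang and S.~Yeakel, \emph{An isovariant Blakers--Massey theorem}, arXiv:2506.21259.

\bibitem[Lur17]{lurie}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[May99]{may}
J.~P. May, \emph{A concise course in algebraic topology}, University of Chicago Press, 1999.

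\bibitem[McC66]{mccord}
M.~C. McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. \textbf{33} (1966), 465--474.

\bibitem[Pia91]{piacenza}
R.~J. Piacenza, \emph{Homotopy theory of diagrams and CW-complexes over a category}, Canad. J. Math. \textbf{43} (1991), 814--824.

\bibitem[Qui88]{quinn}
F.~Quinn, \emph{Homotopically stratified sets}, J. Amer. Math. Soc. \textbf{1} (1988), 441--499.

\bibitem[Ste16]{stephan}
M.~Stephan, \emph{On equivariant homotopy theory for model categories}, Homology Homotopy Appl. \textbf{18} (2016), no.~2, 183--208.

\bibitem[Waa24]{waas}
L.~Waas, \emph{On the homotopy links of stratified cell complexes}, arXiv:2403.06272.

\bibitem[Yea22]{yeakel}
S.~Yeakel, \emph{An isovariant Elmendorf's theorem}, Doc. Math. \textbf{27} (2022), 613--628. Numbering refers to arXiv:1907.12135.

\end{thebibliography}

\end{document}
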